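\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\tH}{\widetilde H}
\newcommand{\bH}{\widetilde{\mathbf H}}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calN}{\mathcal N}

\begin{document}

\title[One virial estimate for the Yang-Mills kink]{One virial estimate for the Yang-Mills kink in an extremal Reissner-Nordstr\"om black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yang-Mills equation outside an extremal Reissner-Nordstr\"om black hole has an unstable kink, found by Bizo\'n and Kahl. Acevedo and Mu\~noz proved that a solution which stays near this kink in the energy space converges to it locally. We give a short, self-contained proof of their theorem. It rests on one explicit virial functional, whose monotonicity comes down to writing a polynomial as a sum of three squares. No spectral theory, Darboux transformation or numerical computation is used. The proof also shows that a bounded perturbation needs to be small only on a fixed compact interval.
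\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Bizo\'n and Kahl \cite{BK} reduced the dynamics of a spherically symmetric, purely magnetic $SU(2)$ Yang-Mills field outside an extremal Reissner-Nordstr\"om black hole to a scalar wave equation on the line. We use the normalization of Acevedo and Mu\~noz \cite{AM}. Put
\[
Q(y)=\frac32\sech^2\Big(\frac y2\Big),\qquad \alpha(y)=\frac13(\sinh y+y),\qquad \tQ=Q\circ\alpha^{-1}.
\]
Here $\alpha'=1/Q$, so $\alpha$ is a diffeomorphism of $\R$. The field $\bphi=(\phi_1,\phi_2)$ solves
\begin{equation}\label{eq:system}
\partial_t\phi_1=\phi_2,\qquad \partial_t\phi_2=\partial_x^2\phi_1+\tQ^2(1-\phi_1^2)\phi_1 .
\end{equation}
Let $H_0$ be the space of $u\in H^1_{\rm loc}(\R)$ for which
\[
\|u\|_{H_0}^2=\|\partial_xu\|_{L^2}^2+\|\tQ u\|_{L^2}^2
\]
is finite. The energy space is
\[
\mathbf E=\big\{\bphi\in H_0\times L^2:\ \tQ(1-\phi_1^2)\in L^2\big\},
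\]
with the distance of $H_0\times L^2$. As in \cite{AM}, a \emph{global solution} is an element of $C([0,\infty);\mathbf E)$ satisfying \eqref{eq:system}. We understand the equations in the sense of distributions.

\subsection{Kinks}
Let $H(y)=\tanh(y/2)$ and $\tH=H\circ\alpha^{-1}$. Since $H'=Q/3$,
\begin{equation}\label{eq:HQ}
\tH'=\frac13\tQ^2,\qquad \tQ=\frac32(1-\tH^2).
\end{equation}
The \emph{kink} $\bH=(\tH,0)\in\mathbf E$ is a static solution of \eqref{eq:system}. It approaches the vacua $\pm1$ at the rate $1/|x|$, and it has an exponentially growing linear mode \cite{BK}.

\subsection{Main results}
Our purpose is a simple proof of the main theorem of \cite{AM}.

\begin{theorem}[{\cite[Theorem 1.1]{AM}}]\label{th:main}
For some $\delta>0$, every global solution $\bphi$ of \eqref{eq:system} with
\begin{equation}\label{eq:close}
\sup_{t\ge0}\|\bphi(t)-\bH\|_{H_0\times L^2}<\delta
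\end{equation}
satisfies, on each bounded interval $I\subset\R$,
\begin{equation}\label{eq:AS}
\lim_{t\to\infty}\|\bphi(t)-\bH\|_{(H^1\times L^2)(I)}=0 .
\end{equation}
\end{theorem}

The argument gives a stronger statement at no extra cost, in which the norm of the perturbation may be arbitrarily large.

\begin{theorem}\label{th:local}
There are constants $\eta,R,C>0$ with the following property. Let $\bphi$ be a global solution of \eqref{eq:system} such that
\begin{equation}\label{eq:M}
M:=\sup_{t\ge0}\|\bphi(t)-\bH\|_{H_0\times L^2}<\infty
\end{equation}
and
\begin{equation}\label{eq:localsmall}
|\phi_1(t,x)-\tH(x)|\le\eta\qquad\text{for } t\ge0,\ |x|\le R .
\end{equation}
Then \eqref{eq:AS} holds on each bounded interval, and
\begin{equation}\label{eq:ILED}
\int_0^\infty\!\!\int_\R\tQ^4\Big(\phi_2^2+\big(\partial_x(\phi_1-\tH)\big)^2+(\phi_1-\tH)^2\Big)\,dx\,dt\le CM^2 .
\end{equation}
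\end{theorem}

The paper \cite{AM} has a second theorem, on a manifold of initial data leading to \eqref{eq:close}. That is a separate statement, which we neither use nor reprove.

\subsection{Main difficulties}
The only earlier proof of Theorem \ref{th:main} known to us is the one in \cite{AM}, which follows the scheme of Kowalczyk, Martel and Mu\~noz \cite{KMM22}. There the unstable mode is projected out, and a first virial estimate is proved up to a localized error. The error is controlled by a second virial estimate for a truncated and regularized Darboux transform of the solution. The transformed potential involves an eigenfunction that is not explicit, and its repulsivity requires eigenvalue bounds and a case analysis with numerical sign checks.

We replace these steps by the monotonicity of one functional of the perturbation $w$,
\[
\calI=-\int\Big(fw_x+\frac12f'w\Big)w_t+\int g\,ww_t .
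\]
There are three obstacles.

\medskip
\emph{The unstable mode.} The first integral vanishes along this mode for every $f$, so it cannot be strictly monotone by itself. The second integral increases along both the growing and the decaying mode when $g>0$ (Remark \ref{rem:mode}). Integrals of the second kind serve in \cite{KMM17,KMM22,AM} to recover $w_t$ at the end of the proof. Here we include one from the start, with $g$ almost equal to $f'$ at the center of the kink. No orthogonality condition is then needed.

\medskip
\emph{A potential that is neither explicit nor repulsive.} By \eqref{eq:HQ}, the derivative of a polynomial in $\tH$ is again a polynomial in $\tH$. We take $f$ and $g$ in this class, and choose them so that the quadratic part of $d\calI/dt$ has a pointwise positive density (Lemma \ref{lem:positivity}).

\medskip
\emph{Large values far from the origin.} A small element of $H_0$ can be unbounded, so the cubic and quartic terms of $d\calI/dt$ are not negligible. As observed in \cite[Section 3]{AM}, their leading parts combine with a quadratic term to form a square. We absorb the remainder with a nonlinear Hardy inequality, proved by one integration by parts (Lemma \ref{lem:hardy}).

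\subsection{Related literature}
Multipliers of the form $fw_x+mw$ go back to Morawetz \cite{Mor}, and adjusting the zeroth order coefficient $m$ is a standard device for waves on black holes \cite{DR}. The virial approach to kinks, including the passage from integrated decay to convergence in Section \ref{sec:proof}, comes from \cite{KMM17}. The weighted $L^\infty$ bound of Lemma \ref{lem:sup} appears in \cite{AM} and is reproved here. Lemma \ref{lem:hardy} is a weighted form of Bogomol'nyi's trick \cite{Bog}.

For the analogous equation on the Schwarzschild black hole, Ghanem and H\"afner \cite{GH} proved a Morawetz estimate near the vacuum directly by multipliers. They work with $\phi_1^2-1$ instead of $\phi_1\mp1$, and our use of $\phi_1^2-\tH^2$ is in the same spirit. Kowalczyk and Monreal \cite{KM} treated odd perturbations of a Yang-Mills kink on a wormhole by the Darboux method. A tailored virial weight with an exact polynomial certificate is used by Holmer and Malik \cite{HM} for gray solitons, within a scheme of two virial estimates. No result of these papers is needed below.

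\subsection*{Organization of this paper}
Section \ref{sec:prelim} rescales the equation and justifies two identities. Section \ref{sec:virial} contains the virial estimate, and Section \ref{sec:proof} deduces both theorems. The polynomial computation is written out in Section \ref{sec:positivity}.

\section{Preliminaries}\label{sec:prelim}

\emph{Notation.} Integrals without limits are over $x\in\R$, and a prime denotes $d/dx$. The constants implicit in $\lesssim$ and $O(\cdot)$ are absolute. Throughout, $\bphi$ is a global solution satisfying \eqref{eq:M}.

\subsection{The equation for the perturbation}
A dilation by $4/3$ makes the coefficients integers. Set
\[
z(x)=\tH\big(\tfrac43x\big),\qquad \rho(x)=1-z(x)^2=\tfrac23\tQ\big(\tfrac43x\big),\qquad
w(t,x)=\phi_1\big(\tfrac43t,\tfrac43x\big)-z(x).
\]
Then $|z|<1$ and $0<\rho\le1$, and \eqref{eq:HQ} becomes
\begin{equation}\label{eq:rules}
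z'=\rho^2,\qquad \rho'=-2z\rho^2 .
\end{equation}
Both $u=z+w$ and $u=z$ solve $u_{tt}-u_{xx}=4\rho^2(u-u^3)$. Subtracting, we get
\begin{equation}\label{eq:w}
w_{tt}=w_{xx}-F,\qquad F=Vw+12z\rho^2w^2+4\rho^2w^3,\qquad V=4\rho^2(3z^2-1).
\end{equation}
Moreover, \eqref{eq:M} gives
\begin{equation}\label{eq:bound}
\sup_{t\ge0}\int\big(w_t^2+w_x^2+\rho^2w^2\big)\lesssim M^2 .
\end{equation}

\begin{lemma}\label{lem:sup}
For each $t\ge0$ we have $\rho w^2\to0$ as $|x|\to\infty$, and
\begin{equation}\label{eq:sup}
\rho w^2\lesssim M^2,\qquad |F|\lesssim(1+M^2)\,\rho|w| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rules}, $|\partial_x(\rho w^2)|\le w_x^2+3\rho^2w^2$, which is integrable. So $\rho w^2$ has limits at $\pm\infty$. They vanish, because $\rho\cdot\rho w^2$ is integrable while $\rho$ is even and $\int_0^\infty\rho\,dx=\int_0^1dz/(1-z^2)=\infty$. Integrating from $-\infty$ gives the first bound. The second follows from the first and $|F|\lesssim\rho^2(|w|+|w|^3)$.
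\end{proof}

\subsection{Two identities}

\begin{lemma}\label{lem:identities}
Let $f$ and $m$ be polynomials in $z$, with $m=O(\rho^2)$. The two integrals differentiated below are Lipschitz in $t$, and for almost every $t$,
\begin{align}
-\frac d{dt}\int(fw_x+mw)w_t&=\int\Big(\frac{f'}2-m\Big)w_t^2+\int\Big(\frac{f'}2+m\Big)w_x^2\notag\\
&\qquad+\int m'ww_x+\int(fw_x+mw)F,\label{eq:id1}\\
\frac d{dt}\int\rho^4(w_t^2+w_x^2+w^2)&=2\int\rho^4w_t\,(w-F+8z\rho w_x).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Let $w^\varepsilon$ and $F^\varepsilon$ be the convolutions of $w$ and $F$ in $x$ with a standard mollifier supported in $[-\varepsilon,\varepsilon]$. Then $w^\varepsilon_{tt}=w^\varepsilon_{xx}-F^\varepsilon$ and $\|w^\varepsilon-w\|_{L^2}\le\varepsilon\|w_x\|_{L^2}$. By \eqref{eq:bound} and \eqref{eq:sup}, $F$ is bounded in $L^2$. Hence $w^\varepsilon_t$, $w^\varepsilon_x$ and $\rho w^\varepsilon$ are Lipschitz in $t$ with values in $H^1$. For the pair $(w^\varepsilon,F^\varepsilon)$, both identities follow by differentiating under the integral sign and integrating by parts.

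Now integrate them in time. Every integrand is a quadratic form with bounded coefficients in $(w^\varepsilon_t,w^\varepsilon_x,\rho w^\varepsilon,F^\varepsilon)$. This vector converges to $(w_t,w_x,\rho w,F)$ in $L^2$ for each $t$, with a bound uniform in $t$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\section{Virial estimate}\label{sec:virial}

\subsection{The virial functional}
Define
\begin{equation}\label{eq:weights}
f=z+z^5,\qquad g=\frac{31}{32}\rho^4,\qquad m=\frac{f'}2-g,\qquad \calI(t)=-\int(fw_x+mw)w_t .
\end{equation}
Since $f'=\rho^2(1+5z^4)$, we have
\begin{equation}\label{eq:fg}
m=O(\rho^2),\qquad f'-g\ge\frac{\rho^2}{32}.
\end{equation}
We also set
\[
v=(z+w)^2-z^2=w^2+2zw,\qquad
\calN(t)=\int\big(\rho^4w_t^2+\rho^2w_x^2+\rho^4w^2+\rho^3v^2\big).
\]
The quantity $\calN$ is finite by \eqref{eq:bound} and \eqref{eq:sup}.

\begin{proposition}\label{prop:virial}
There are absolute constants $\eta\in(0,1)$ and $c>0$ such that, if
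\begin{equation}\label{eq:small}
\min\big\{|w(t,x)|,\ \rho(x)^{1/2}\big\}\le\eta\qquad\text{for all } t\ge0,\ x\in\R,
\end{equation}
then $\dfrac{d\calI}{dt}\ge c\,\calN$ for almost every $t\ge0$.
\end{proposition}

The proof uses two lemmas, neither of which assumes any smallness.

\begin{lemma}\label{lem:virial}
There are absolute constants $c_1,C_1>0$ such that, for almost every $t$,
\[
\frac{d\calI}{dt}\ge c_1\calN-C_1\int\rho^4\big(|w|^3+w^4\big).
\]
\end{lemma}

\begin{proof}
Insert the expression \eqref{eq:w} for $F$ in \eqref{eq:id1}, and integrate by parts the terms containing $w^kw_x$, $k=1,2,3$. The boundary terms are $O(\rho^2(w^2+w^4))$, so they vanish by Lemma \ref{lem:sup}. We obtain
\begin{equation}\label{eq:virial}
\frac{d\calI}{dt}=\int\Big(g\,w_t^2+(f'-g)w_x^2+W_2w^2+W_3w^3+W_4w^4\Big),
\end{equation}
where
\begin{align}
W_2&=-\tfrac12m''-\tfrac12(fV)'+mV=-\tfrac14f'''-\tfrac12fV'+\tfrac12g''-gV,\label{eq:W2}\\
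W_3&=-4(fz\rho^2)'+12mz\rho^2,\notag\\
W_4&=-(f\rho^2)'+4m\rho^2.\notag
\end{align}
The direct computation in Lemma \ref{lem:positivity} gives $W_2=\rho^3P$, with
\begin{equation}\label{eq:P}
P=(1-3z^2)^4+6z^4(1-2z^2)^2+10z^8 .
\end{equation}
The first and last squares have no common zero, so $P$ is bounded below by a positive constant.

Next, $(\rho^2)'=-4z\rho^3$, while $f'$, $z'$ and $m$ are $O(\rho^2)$. Therefore
\[
W_3=16fz^2\rho^3+O(\rho^4),\qquad W_4=4fz\rho^3+O(\rho^4).
\]
Both $16fz$ and $P$ are polynomials in $z^2$ that equal $32$ at $z^2=1$. Thus $16fz=P+O(\rho)$, and
\[
W_2w^2+W_3w^3+W_4w^4=\rho^3P\Big(w^2+zw^3+\frac{w^4}4\Big)+O\big(\rho^4(|w|^3+w^4)\big).
\]
Finally,
\[
w^2+zw^3+\frac{w^4}4=\frac{v^2}4+\rho w^2 .
\]
The lemma now follows from \eqref{eq:virial} and \eqref{eq:fg}.
\end{proof}

\subsection{A nonlinear Hardy inequality}
The next lemma gains half a power of $\rho$ over the term $\rho^4w^2$ in $\calN$.

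\begin{lemma}\label{lem:hardy}
For each $t\ge0$, $\displaystyle\int\rho^{7/2}w^2\le3\,\calN$.
\end{lemma}

\begin{proof}
By \eqref{eq:rules} and the identity $w^3+3zw^2=vw+zw^2$,
\[
\partial_x\Big(\rho^{5/2}(w^3+3zw^2)\Big)=3\rho^{5/2}vw_x+3\rho^{9/2}w^2-5z\rho^{7/2}(vw+zw^2).
\]
The left side has integral zero by Lemma \ref{lem:sup}. Using $z^2=1-\rho$, we find
\begin{align*}
5\int\rho^{7/2}w^2&=\int\Big(3(\rho^{3/2}v)(\rho w_x)-5z(\rho^{3/2}v)(\rho^2w)+8\rho^{9/2}w^2\Big)\\
&\le\Big(\frac32+\frac52+8\Big)\calN=12\,\calN.\qedhere
\end{align*}
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:virial}}
Since $w^4=(v-2zw)^2\le2v^2+8w^2$ and $2|w|^3\le w^2+w^4$, we have
\[
|w|^3+w^4\le13(v^2+w^2)
\]
everywhere. At points where $|w|\le\eta$, we also have $|w|^3+w^4\le2\eta w^2$. So either alternative in \eqref{eq:small} gives
\[
\rho^4\big(|w|^3+w^4\big)\le13\eta\,\rho^{7/2}(v^2+w^2).
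\]
By Lemma \ref{lem:hardy} and $\rho\le1$, the integral of the right side is at most $52\eta\,\calN$. Lemma \ref{lem:virial} then yields
\[
\frac{d\calI}{dt}\ge(c_1-52C_1\eta)\,\calN .
\]
It remains to fix $\eta\in(0,1)$ with $52C_1\eta\le c_1/2$, and to take $c=c_1/2$. \qed

\begin{remark}\label{rem:mode}
The following observation is not needed for the proof, but it explains why the instability does no harm. Let $Y$ be an eigenfunction with $-Y''+VY=-\mu^2Y$, $\mu>0$. The linearized equation has the solutions $w=(b_++b_-)Y$, where $\dot b_\pm=\pm\mu b_\pm$. Since $\int(fY'+\frac12f'Y)Y=0$, on these solutions
\[
\calI=\mu\,(b_+^2-b_-^2)\int gY^2 .
\]
Thus $\int gww_t$ does the work of the functional $b_+^2-b_-^2$ of \cite{KMM22,AM}, without requiring any knowledge of $Y$.
\end{remark}

\section{Proof of Theorems \ref{th:main} and \ref{th:local}}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:local}}
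Take $\eta$ from Proposition \ref{prop:virial}, and choose $R$ so that $\frac23\tQ(x)\le\eta^2$ for $|x|\ge R$. Then \eqref{eq:localsmall} implies \eqref{eq:small}. Let
\[
\calG(t)=\int\rho^4\big(w_t^2+w_x^2+w^2\big)\le\calN(t).
\]
By \eqref{eq:bound}, \eqref{eq:fg} and the Cauchy-Schwarz inequality, $|\calI(t)|\lesssim M^2$ for all $t\geq0$. Integrating the estimate of Proposition \ref{prop:virial} in time, we get
\[
\int_0^\infty\calG\,dt\le\int_0^\infty\calN\,dt\lesssim M^2 .
\]
After undoing the dilation, this is \eqref{eq:ILED}.

By \eqref{eq:id2} and \eqref{eq:sup}, $|d\calG/dt|\lesssim(1+M^2)\,\calG$. So $\calG$ and its derivative are both integrable on $[0,\infty)$, and therefore $\calG(t)\to0$ as $t\to\infty$. Since $\rho$ has a positive lower bound on each bounded interval, \eqref{eq:AS} follows. \qed

\subsection{Proof of Theorem \ref{th:main}}
Under \eqref{eq:close}, condition \eqref{eq:M} holds with $M<\delta$. The first bound in \eqref{eq:sup} gives
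\[
|\phi_1(t,x)-\tH(x)|\lesssim\delta\,\tQ(R)^{-1/2}\qquad\text{for } t\ge0,\ |x|\le R .
\]
For $\delta$ small enough this implies \eqref{eq:localsmall}, and Theorem \ref{th:local} applies. \qed

\section{Positivity of the potential}\label{sec:positivity}

It remains to verify the formula used in Lemma \ref{lem:virial}.

\begin{lemma}\label{lem:positivity}
For the weights \eqref{eq:weights}, the function $W_2$ of \eqref{eq:W2} equals $\rho^3P$, with $P$ given by \eqref{eq:P}.
\end{lemma}

\begin{proof}
For a polynomial $p$, the rules \eqref{eq:rules} give
\[
\big(\rho^kp(z)\big)'=\rho^{k+1}\Big((1-z^2)\frac{dp}{dz}-2kz\,p\Big).
\]
Starting from $f'=\rho^2(1+5z^4)$, $V=\rho^2(12z^2-4)$ and $(\rho^4)'=-8z\rho^5$, we obtain
\begin{align*}
f''&=\rho^3(-4z+20z^3-40z^5), & V'&=\rho^3(40z-72z^3),\\
f'''&=\rho^4(-4+88z^2-380z^4+440z^6), & (\rho^4)''&=\rho^6(88z^2-8).
\end{align*}
In particular $\frac12(\rho^4)''-V\rho^4=32z^2\rho^6$, so that $\frac12g''-gV=31z^2\rho^6$. Writing $s=z^2$ and $\rho=1-s$, we have
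\begin{align*}
-\tfrac14f'''&=\rho^3\,(1-23s+117s^2-205s^3+110s^4),\\
-\tfrac12fV'&=\rho^3\,(-20s+36s^2-20s^3+36s^4),\\
\tfrac12g''-gV&=\rho^3\,(31s-93s^2+93s^3-31s^4).
\end{align*}
Adding the three lines gives
\begin{align*}
\rho^{-3}W_2&=1-12s+60s^2-132s^3+115s^4\\
&=(1-12s+54s^2-108s^3+81s^4)+(6s^2-24s^3+24s^4)+10s^4\\
&=(1-3s)^4+6s^2(1-2s)^2+10s^4 .\qedhere
\end{align*}
\end{proof}

\end{document}
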